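# A short proof that greedy orthogonal access is optimal in one-dimensional convex networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maleki and Jafar proved that a left-to-right greedy orthogonal scheme achieves the sum degrees of freedom (DoF) of every one-dimensional convex cellular network whose transmitters know only the topology. We give a short, self-contained proof. The messages excluded by a greedy choice can be listed by sweeping left through the destinations and then right through the sources. In this list, every destination hears all later sources. A telescoping sum then bounds the whole list by one DoF.

## 1. Previous proofs and what is new

The theorem is due to Maleki and Jafar [1]. They split the messages into blocks, one per greedy choice, and bound each block by contradiction, using three lemmas:

1. By the acyclic demand graph bound, quoted from [2], a block with more than one DoF contains a directed cycle.
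2. Such a cycle contains a U-turn of five nodes satisfying four order constraints.
3. A case analysis shows that this configuration is incompatible with the next greedy choice.

Yi, Sun, Jafar and Gesbert [3] proved that orthogonal access achieves the whole DoF region of every chordal bipartite network, a class that contains the convex networks. Their proof uses the theorem that the square of the line graph of a weakly chordal graph is weakly chordal [4], the perfection of weakly chordal graphs, and a further analysis of demand graphs. Their theorem covers more networks, but it concerns the best orthogonal schedule rather than the greedy one. The simplest previous proof of the greedy theorem that I know is the original one.

**What is new** is an explicit ordering of each block, checked by a single application of convexity to each pair of messages (Lemma 1). It replaces the cycle, the U-turn and the case analysis, and the check never refers to the next greedy choice. With the ordering in hand, the converse is a short entropy calculation (Lemma 2). The only outside results used are Fano's inequality, the Gaussian maximum-entropy bound and the capacity of the scalar Gaussian channel.

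**What is not new.** The blocks are those of [1], described differently. Lemma 2 is the standard acyclic bound [2, 5], which we prove rather than quote. When every link carries a message, orthogonal sets are induced matchings. Related min–max theorems and algorithms for that case appear in [6, 7, 8]. Our use of convexity in Lemma 1 is a form of the strong ordering property of bipartite permutation graphs [9].

## 2. Model and theorem

### The network

Finitely many sources and destinations are ordered along a line, and $u<v$ means that $u$ is to the left of $v$. Let $T$ be the number of sources.

Some source–destination pairs $sd$ are *links*, in which case we say that $d$ *hears* $s$. Some links are *messages*, meaning that $s$ has data for $d$. Several messages on the same link are treated as one. The network is *convex* if the following holds.

> **(C)** Let $sd$ be a link. Then $s'd$ is a link for every source $s'$ between $s$ and $d$, and $sd'$ is a link for every destination $d'$ between $s$ and $d$. The same holds with "message" in place of "link".

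These are the eight convexity conditions of [1], four of them in contrapositive form. Deleting nodes, together with their links and messages, preserves (C).

### The channel

Messages are independent and uniformly distributed. Each source encodes its own messages with average power at most $P$. At time $t$, destination $d$ receives

$$
y_d(t)=\sum_{s:\ d\text{ hears }s} g_{ds}(t)\,x_s(t)+z_d(t),
$$

where the noises are independent standard complex Gaussians. As in [1], we assume the following about the gains.

- They satisfy $0<\alpha\le |g_{ds}(t)|\le\beta<\infty$, and may be constant or vary in time.
- Destinations know their desired gains. Sources know only the topology, and the gains are independent of the messages, inputs and noises.
- The links are statistically indistinguishable: permuting them does not change the joint law of their gain sequences.

The proof also covers the formulation in which a code must work for all admissible gains. For the converse, one then sets all gains equal to the same admissible constant, which is a special case of the above.

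Let $C_\Sigma(P)$ be the sum capacity. The sum DoF is $\lim_{P\to\infty}C_\Sigma(P)/\log P$.

### The greedy scheme

Messages $sd$ and $s'd'$ are *orthogonal* if $d$ does not hear $s'$ and $d'$ does not hear $s$. In particular, they share no node.

The greedy scheme scans the messages from left to right, ordered by source and then by destination. It selects each message that is orthogonal to all those already selected, and transmits only the selected messages. The scheme is also described in [1] by a step-by-step rule. The appendix checks that the two descriptions agree.

**Theorem.** *If the greedy scheme selects $n$ messages in a convex network, then*

$$
n\log(1+\alpha^2P)\ \le\ C_\Sigma(P)\ \le\ n\log(1+T^2\beta^2P),
$$

*and the greedy scheme achieves the lower bound. In particular, it achieves the optimal sum DoF, which is $n$.*

## 3. Proof

Call a list of distinct messages $s_1d_1,\dots,s_rd_r$ **triangular** if $d_i$ hears $s_j$ whenever $i\le j$. The case $i=j$ always holds, because messages are links.

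**Lemma 1.** *If the greedy scheme selects $n$ messages in a convex network, then the set of all messages can be partitioned into $n$ triangular lists.*

*Proof.* We use induction on $n$. If $n=0$, there are no messages. Otherwise, discard the nodes that have no message, and let $S$ and $D$ be the leftmost source and the leftmost destination.

If $S<D$, take any message $Sd$. Then $S<D\le d$, so $SD$ is a message by (C). The case $D<S$ is symmetric. Hence $SD$ is the first greedy choice.

List the messages that are not orthogonal to $SD$, including $SD$ itself, in two parts, breaking ties arbitrarily.

- **Part I:** those whose destination hears $S$, ordered by destination from right to left.
- **Part II:** the others, ordered by source from left to right. Their sources are all heard by $D$.

Suppose that $sd$ comes before $s'd'$ in this list. Then:

- **(a)** $d$ hears some source $\sigma\le s'$. If $sd$ is in Part I, take $\sigma=S$. Otherwise both messages are in Part II, and we take $\sigma=s$.
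- **(b)** $s'$ is heard by some destination $\delta\le d$. If $s'd'$ is in Part II, take $\delta=D$. Otherwise both messages are in Part I, and we take $\delta=d'$.

Either $\sigma\le s'<d$ or $\delta\le d<s'$. In both cases $d$ hears $s'$ by (C). So the list is triangular.

Now delete the destinations that hear $S$ and the sources heard by $D$. This leaves a convex network whose messages are exactly the unlisted ones, namely those orthogonal to $SD$. On it, the greedy scheme makes its remaining $n-1$ choices. By induction, these messages form $n-1$ triangular lists. ∎

**Lemma 2.** *Achievable rates $R_1,\dots,R_r$ for the messages of a triangular list satisfy*

$$
R_1+\dots+R_r\le\log(1+T^2\beta^2P).
$$

*Proof.* Consider codes of length $N$ with vanishing error probability. Let $W_i$ be the content of message $s_id_i$, and let $Y_i$ be the sequence received by $d_i$.

For $1\le i\le r+1$, let $V_i$ consist of all gains, any encoder randomness, and all messages in the network except $W_i,\dots,W_r$. Then $W_i$ is independent of $V_i$, and $V_{i+1}=(V_i,W_i)$. Fano's inequality gives

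$$
NR_i-o(N)\le I(W_i;Y_i\mid V_i)=h(Y_i\mid V_i)-h(Y_i\mid V_{i+1}).\tag{1}
$$

For $i<r$, the variable $V_{i+1}$ determines the signals of all sources outside $U=\{s_{i+1},\dots,s_r\}$. Both $d_i$ and $d_{i+1}$ hear every source in $U$. Subtracting the signals from outside $U$ therefore turns $Y_i$ and $Y_{i+1}$ into

$$
\sum_{s\in U}g_{ds}\,x_s+z_d,\qquad\text{with } d=d_i \text{ and } d=d_{i+1}\text{ respectively}.
$$

Exchanging the gains and noises in these two expressions preserves the joint law and only relabels components of $V_{i+1}$. Hence

$$
h(Y_i\mid V_{i+1})=h(Y_{i+1}\mid V_{i+1}).
$$

The sum of (1) over $i$ now telescopes:

$$
N\sum_{i=1}^rR_i-o(N)\le h(Y_1\mid V_1)-h(Y_r\mid V_{r+1}).
$$

By Cauchy–Schwarz, $Y_1$ has average power at most $1+T^2\beta^2P$. So the first entropy is at most $N\log\big(\pi e(1+T^2\beta^2P)\big)$. Given $V_{r+1}$, only the noise is unknown, so the second entropy equals $N\log(\pi e)$. Divide by $N$ and let $N\to\infty$. ∎

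*Proof of the Theorem.* Applying Lemma 2 to each of the $n$ lists from Lemma 1 gives the upper bound.

Under the greedy scheme, each of the $n$ selected messages has an interference-free Gaussian channel. Its gain is known to the receiver and has magnitude at least $\alpha$. Each selected message therefore achieves rate $\log(1+\alpha^2P)$. ∎

## 4. The index coding corollary

The same lists prove Corollary 1 of [1]. In the associated index coding problem, a sender who knows all messages broadcasts a word $X$ of $N$ bits. Each destination already knows the messages of the sources it does not hear.

**Corollary.** *The sum capacity of this index coding problem is $n$, and the greedy scheme achieves it.*

*Proof.* Give each selected message $N$ bits and broadcast their bitwise XOR. Each selected destination knows the other $n-1$ summands, so it recovers its own. This achieves sum rate $n$.

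Conversely, take a triangular list, and let $V_i$ consist of all messages except $W_i,\dots,W_r$. Since $d_i$ hears $s_i,\dots,s_r$, its side information is contained in $V_i$. Fano's inequality and the chain rule give

$$
N\sum_iR_i-o(N)\le\sum_i I(W_i;X\mid V_i)=I(W_1,\dots,W_r;X\mid V_1)\le N.
$$

Summing over the $n$ lists of Lemma 1 bounds the sum rate by $n$. ∎

## Appendix: the two descriptions of the greedy scheme agree

The step-by-step rule in [1] starts with the first message. After selecting $sd$, it finds the first source $s^*>s$ not heard by $d$. It then selects the first message $s'd'$ such that $s'\ge s^*$ and $d'$ does not hear $s$. It stops if there is no such source or message.

The sources heard by a destination are consecutive. Indeed, a source lying between two of them also lies between one of them and the destination, so (C) applies. Since $d$ hears $s$, the sources $s'\ge s^*$ are exactly the sources to the right of $s$ that $d$ does not hear. So the rule selects the first later message orthogonal to $sd$.

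This message is also orthogonal to every earlier selection $s_0d_0$ (compare the transitivity lemma in [7]). We have $s_0<s<s'$. Inductively, $d_0$ hears $s_0$ but not $s$, so it does not hear $s'$. Likewise, $d'$ hears $s'$ but not $s$, so it does not hear $s_0$. The rule therefore selects the same messages as the scan in Section 2.
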